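# A short proof of uniform propagation of chaos for Maxwell molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortez and Fontbona proved that Kac's particle system approximates the Boltzmann equation for Maxwell molecules uniformly in time, at a rate approaching $N^{-1/3}$ in squared Wasserstein distance. We give a shorter proof, which needs fewer hypotheses and yields the rate $N^{-1/2}\log^2N$. An elementary variance inequality replaces their decoupling construction. A monotonicity argument replaces the relaxation theory of the particle system.

## 1. Setting and result

### The model

Let $b$ be a nonzero measure on $(0,\pi/2]$ with $\int\theta\,b(d\theta)<\infty$, and put
$$s=s(\theta)=\sin^2(\theta/2)\le\tfrac12,\qquad \lambda=\int s\,b(d\theta).$$
The setting of [CF18] is $b(d\theta)=2\pi\beta(\theta)d\theta$, with $\beta(\theta)\asymp\theta^{-1-\nu}$ and $0<\nu<1$.

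For $x\in\mathbb R^3$ let $e(x)=x/|x|$, with $e(0)$ a fixed unit vector. A *collision* of $v$ with $v_*$ at angle $\theta$ produces
$$v'=(1-s)v+sv_*+\sqrt{s(1-s)}\,|v-v_*|\,\omega,\qquad v_*'=v+v_*-v', \tag{1}$$
where $\omega$ is uniform on the unit circle orthogonal to $e(v-v_*)$. The velocity $v_*'$ is also given by the first formula applied to $(v_*,v,-\omega)$. Collisions conserve momentum and energy, and $|v'-v|=\sqrt s\,|v-v_*|$.

A *solution of the Boltzmann equation* is a curve $f\in C([0,\infty),\mathcal P_2(\mathbb R^3))$ that conserves momentum and energy and satisfies, for bounded Lipschitz $\phi$,
$$\langle f_t,\phi\rangle=\langle f_0,\phi\rangle+\int_0^t\langle f_r,L_r\phi\rangle\,dr,\qquad 
L_r\phi(v)=\iint \mathbb E_\omega[\phi(v')-\phi(v)]\,b(d\theta)f_r(dv_*). \tag{2}$$

*Kac's system* $\mathbf V_t=(V^1_t,\dots,V^N_t)$, $N\ge2$, is the energy-conserving Markov process whose generator on bounded Lipschitz functions is
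$$\mathcal A\Phi(\mathbf v)=\frac1{N-1}\sum_{i<j}\int\mathbb E_\omega[\Phi(\mathbf v^{ij})-\Phi(\mathbf v)]\,b(d\theta).$$
Here $\mathbf v^{ij}$ is $\mathbf v$ after a collision of $v^i$ with $v^j$.

Write $|\mathbf v|_N^2=\frac1N\sum_i|v^i|^2$ and $\bar{\mathbf v}=\frac1N\sum_i\delta_{v^i}$. Let $W_2$ be the quadratic Wasserstein distance, defined on $(\mathbb R^3)^N$ using $|\cdot|_N$. By Birkhoff's theorem, $W_2(\bar{\mathbf v},\bar{\mathbf u})$ is the minimum of $|\mathbf v-\mathbf u|_N$ over relabellings of $\mathbf u$. For a real random variable, write $\|X\|=(\mathbb EX^2)^{1/2}$.

Throughout, we assume
$$K:=\int|v|^qf_0(dv)<\infty\ \text{ for some }q>4,\qquad D_N:=W_2\big(\mathrm{Law}(\mathbf V_0),f_0^{\otimes N}\big)<\infty.$$
Constants $C,c>0$ depend only on $q$ and $K$, except in quoted results.

### Previous results

Mischler and Mouhot [MM13] proved uniform-in-time propagation of chaos with a slow rate. The best $W_2$ bounds I know are Theorems 1 and 2 of Cortez and Fontbona [CF18]. The first says that, for exchangeable $\mathbf V_0$,
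$$\mathbb EW_2^2(\bar{\mathbf V}_t,f_t)\le CD_N^2+C(1+t)^2N^{-1/3}. \tag{3}$$
The second is their main result. If moreover $f_0$ is centred with unit energy and $\sup_N\mathbb E|V_0^1|^p<\infty$ for some $p\ge4$, then for every $\epsilon>0$,
$$\sup_{t\ge0}\mathbb EW_2^2(\bar{\mathbf V}_t,f_t)\le CD_N^2+C_{p,\epsilon}N^{-(p-2)/(3p)+\epsilon}. \tag{4}$$

I know of no other proof of these bounds. Later work on hard and soft potentials [LXZ24, LXZ26] uses the same double coupling and obtains at best $N^{-1/3}$.

For Nanbu's system, where only one particle jumps at a time, Fournier and Mischler [FM16] obtained $(1+t)^2N^{-1/2}$. Cortez and Fontbona [CF16, CF18] ask whether the slower rate is intrinsic to binary collisions. For the Maxwellian Landau equation with smooth, Gaussian-bounded data, Feng, Liu and Wang [FLW26] obtain the uniform rate $N^{-1/2+\epsilon}$ in relative entropy.

### The result

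**Theorem.** *For all $N\ge2$ and $t\ge0$,*
$$\big\|W_2(\bar{\mathbf V}_t,f_t)\big\|\le D_N+C\big(1+\min\{\lambda t,\log N\}\big)N^{-1/4}.$$

In particular,
$$\sup_{t\ge0}\mathbb EW_2^2(\bar{\mathbf V}_t,f_t)\le 2D_N^2+CN^{-1/2}\log^2N .$$
Since $N^{-1/2}\log^2N\le CN^{-1/3}$, **this implies both (3) and (4)**. It needs neither exchangeability nor moments of $\mathbf V_0$ beyond the second.

The exponent $1/2$ is optimal. Indeed, for i.i.d. data with $f_0$ uniform on two points, $\mathbb EW_2^2(\bar{\mathbf V}_0,f_0)$ is already of order $N^{-1/2}$ [FG15, §1.2]. So the exponent $1/3$ is not intrinsic to binary collisions.

### What is simpler, and what is borrowed

| Ingredient of [CF18] | Replacement here |
|---|---|
| A second coupling with $k$ independent processes, a block decomposition, and optimization in $k$ | Lemma 2 |
| Rousset's $N$-uniform relaxation theorem, moment bounds for the particles, and reduction to the Boltzmann sphere | Step 4, using non-expansion and invariance of the Gaussian |
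| Exact optimal transport between circles, and measurable selection of optimal plans | One rotation and a finite matching |
| Coupled stochastic equations with infinitely many jumps | Finite-rate processes, with one limit at the end |

The first two rows contain the new arguments. Lemma 1 is Tanaka's inequality [T78], and its $N$-particle consequence appears in [R14]. The coupling in Step 1 is a variant of the first coupling of [CF16, CF18], which builds on [FGM09, FM16]. Backward equations and splitting time at order $\log N$ are standard devices; see, for example, [FLW26] and [M16] respectively.

Beyond textbook material, we quote one deterministic transport inequality, (7) below, and the existence of solutions to (2) for finite $b$, given by Wild's series [W51].

Like [CF18], we also use three classical facts about the limit equation alone. They are proved in the Appendix, so that uniformity in the cutoff can be checked. Let $\gamma$ be the isotropic Gaussian, possibly degenerate, with the momentum and energy of $f_0$. Let $b_n$ be the restriction of $b$ to $\{\theta>1/n\}$.

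- **(B1)** If $b$ is finite, then $\sup_t\int|v|^qf_t(dv)\le C$.
- **(B2)** If $b$ is finite, then $W_2(f_t,\gamma)\le Ce^{-c\lambda t}$.
- **(B3)** If $f^n$ is the solution for $b_n$ starting from $f_0$, then $W_2(f^n_t,f_t)\to0$ for each $t$.

## 2. Three lemmas

Suppose $v$ collides with $v_*$ using $(\theta,\omega)$. Given $u,u_*$, let $R$ be a rotation of least angle taking $e(v-v_*)$ to $e(u-u_*)$, chosen measurably when these vectors are opposite. Then $R\omega$ is uniform on the circle orthogonal to $e(u-u_*)$. We call the collision of $u$ with $u_*$ using $(\theta,R\omega)$ the *parallel* collision.

**Lemma 1 (Tanaka).** *For parallel collisions,*
$$\mathbb E_\omega|v'-u'|^2\le(1-s)|v-u|^2+s|v_*-u_*|^2. \tag{5}$$
*The same holds with starred and unstarred velocities exchanged.*

*Proof.* Put $x=v-v_*$, $y=u-u_*$, $d=v-u$ and $d_*=v_*-u_*$. If $\alpha$ is the angle of $R$, then $\omega\cdot R\omega\ge\cos\alpha$. So the centred random vector $|x|\omega-|y|R\omega$ has length at most $|x-y|=|d-d_*|$. By (1),
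$$\mathbb E_\omega|v'-u'|^2\le|(1-s)d+sd_*|^2+s(1-s)|d-d_*|^2=(1-s)|d|^2+s|d_*|^2.$$
The computation for $v_*'-u_*'$ is identical. ∎

Adding the two inequalities shows that a parallel collision does not increase $|\mathbf v-\mathbf u|_N^2$ on average. For finite $b$, run two Kac systems from $\mathbf v$ and $\mathbf u$ with the same collision times and pairs, and with parallel collisions. Then
$$\mathbb E|\mathbf V^{\mathbf v}_t-\mathbf V^{\mathbf u}_t|_N^2\le|\mathbf v-\mathbf u|_N^2. \tag{6}$$

The next lemma says that jumping in pairs at most doubles a variance.

**Lemma 2.** *Let $M^1,\dots,M^m$ be bounded càdlàg martingales of finite variation, in a common filtration, with independent initial values. If at most two of them jump at any one time, then*
$$\operatorname{Var}\Big(\sum_iM_t^i\Big)\le2\sum_i\operatorname{Var}M_t^i.$$

*Proof.* A bounded martingale of finite variation satisfies
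$$\operatorname{Var}M_t=\operatorname{Var}M_0+\mathbb E\sum_{0<r\le t}(\Delta M_r)^2.$$
Apply this to each $M^i$ and to their sum. The initial variances add. Also $(\sum_i\Delta M^i_r)^2\le2\sum_i(\Delta M^i_r)^2$, because at most two terms are nonzero. ∎

As observed in [FG15], the usual estimate for empirical measures does not need independence.

**Lemma 3.** *Let $g$ be a probability measure on $\mathbb R^3$ with $\int|v|^qg(dv)\le C$. Let $\mu$ be a random probability measure such that $\mathbb E|\mu(A)-g(A)|^2\le4g(A)/N$ for every Borel set $A$. Then $\mathbb EW_2^2(\mu,g)\le CN^{-1/2}$.*

*Proof.* Let $B_0=(-1,1]^3$ and $B_n=(-2^n,2^n]^3\setminus(-2^{n-1},2^{n-1}]^3$ for $n\ge1$. Cut $(-2^n,2^n]^3$ into $8^\ell$ equal half-open cubes, and let $\mathcal Q_{n,\ell}$ consist of their intersections with $B_n$. By [FG15, Lemmas 5 and 6], which follow [DSS13], any two probability measures satisfy
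$$W_2^2(\mu,g)\le C\sum_{n,\ell\ge0}4^{n-\ell}\sum_{A\in\mathcal Q_{n,\ell}}|\mu(A)-g(A)|. \tag{7}$$
By Cauchy–Schwarz and Markov's inequality, the inner sum has expectation at most
$$2\big(8^\ell g(B_n)/N\big)^{1/2}\le C\,8^{\ell/2}\,2^{-qn/2}N^{-1/2}.$$
The double series converges because $\sqrt8<4$ and $q>4$. ∎

## 3. Proof of the theorem for finite $b$

Assume that $b$ has finite mass $\Lambda$. No constant will depend on $\Lambda$.

By (B1), Lemma 3 applies with one constant to $g=\gamma$ and to every $g=f_t$. Let $\varepsilon=CN^{-1/4}$ be the resulting bound on $\|W_2(\mu,g)\|$. It holds in particular when $\mu$ is the empirical measure of $N$ or $N-1$ independent samples from $g$.

### Step 1. An auxiliary system

Fix $t$, an index $i$ and $\mathbf u\in(\mathbb R^3)^N$. Let $\bar{\mathbf u}^{(i)}$ be the empirical measure of $(u^j)_{j\ne i}$. Draw $N-1$ independent samples from $f_t$ and label them $(Z^j)_{j\ne i}$ so as to minimize $\sum_{j\ne i}|u^j-Z^j|^2$, breaking ties by a fixed ordering of the labellings. Let $\pi^{ij}_t(\mathbf u,\cdot)$ be the law of $Z^j$.

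Relabelling does not change the empirical measure of the sample, so
$$\frac1{N-1}\sum_{j\ne i}\pi_t^{ij}(\mathbf u,\cdot)=f_t. \tag{8}$$
By optimality of the labelling and the triangle inequality,
$$\Big(\frac1{N-1}\sum_{j\ne i}\int|u^j-z|^2\,\pi_t^{ij}(\mathbf u,dz)\Big)^{1/2}\le W_2(\bar{\mathbf u}^{(i)},f_t)+\varepsilon. \tag{9}$$

Let $\mathbf U_0\sim f_0^{\otimes N}$ be optimally coupled with $\mathbf V_0$. Whenever $V^i$ and $V^j$ collide, say at time $t$ using $(\theta,\omega)$, update $\mathbf U$ as follows.

1. Draw $Z\sim\pi_t^{ij}(\mathbf U_{t-},\cdot)$ and $\tilde Z\sim\pi_t^{ji}(\mathbf U_{t-},\cdot)$, using fresh independent randomness.
2. Let $U^i$ collide with $Z$, in parallel with the collision $(V^i,V^j,\omega)$.
3. Let $U^j$ collide with $\tilde Z$, in parallel with the collision $(V^j,V^i,-\omega)$.

Then discard $Z$ and $\tilde Z$. The pair $(\mathbf V,\mathbf U)$ is a time-inhomogeneous Markov jump process with total rate $N\Lambda/2$. By (8), its generator maps a function $\phi(u^i)$ to $L_t\phi(u^i)$, whatever the other coordinates are.

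### Step 2. The auxiliary system is as accurate as an independent sample

Fix $t$ and a Borel set $A$. Each $L_r$ has norm at most $2\Lambda$ on bounded measurable functions. So Picard iteration gives a bounded solution of the backward equation
$$\phi_r=\mathbf 1_A+\int_r^tL_\tau\phi_\tau\,d\tau,\qquad 0\le r\le t.$$
By Step 1 and Dynkin's formula, the processes $M^i_r=\phi_r(U^i_r)$ are bounded martingales in the filtration of $(\mathbf V,\mathbf U)$. They have finite variation and independent initial values. Since $M^i$ jumps only when $U^i$ does, at most two jump at once.

As $b$ is finite, (2) is an identity between finite measures and holds for all bounded measurable test functions. Hence $r\mapsto\langle f_r,\phi_r\rangle$ is constant, and
$$\mathbb P(U^i_t\in A)=\mathbb EM^i_0=\langle f_0,\phi_0\rangle=f_t(A).$$

Let $\mu$ be the empirical measure of any $m$ fixed coordinates of $\mathbf U_t$. Since $M_t^i=\mathbf 1_A(U^i_t)$, Lemma 2 gives
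$$\mathbb E|\mu(A)-f_t(A)|^2\le 2f_t(A)/m.$$
Taking $m=N$ and $m=N-1$, Lemma 3 yields
$$\|W_2(\bar{\mathbf U}_t,f_t)\|\le\varepsilon,\qquad\|W_2(\bar{\mathbf U}^{(i)}_t,f_t)\|\le\varepsilon. \tag{10}$$

### Step 3. The finite-time bound

Let $h(t)=\mathbb E|\mathbf V_t-\mathbf U_t|_N^2$, so that $h(0)=D_N^2$. The jump rate and the second moments are bounded, so $h$ is absolutely continuous. By (5), for almost every $t$,
$$h'(t)\le-\lambda h(t)+\lambda\,\mathbb E\,\frac1{N(N-1)}\sum_{i\ne j}\int|V^j_t-z|^2\,\pi^{ij}_t(\mathbf U_t,dz).$$
Write $V^j_t-z=(V^j_t-U^j_t)+(U^j_t-z)$. By Minkowski's inequality, (9) and (10), the last expectation is at most $(\sqrt h+2\varepsilon)^2$. Thus $h'\le4\lambda\varepsilon(\sqrt h+\varepsilon)$, and so
$$\big(\sqrt{h+\varepsilon^2}\,\big)'\le3\lambda\varepsilon.$$
Integrating, and using (10) once more, we get
$$\|W_2(\bar{\mathbf V}_t,f_t)\|\le\sqrt{h(t)}+\varepsilon\le D_N+(2+3\lambda t)\varepsilon. \tag{11}$$

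### Step 4. Once near equilibrium, the particles stay near it

The law $\gamma^{\otimes N}$ is invariant for Kac's system. Indeed, under $\gamma^{\otimes2}$ the vectors $v+v_*$ and $v-v_*$ are independent, and the second is isotropic. A collision fixes the first. It acts on the second by a rotation-equivariant kernel that preserves length.

Let $t\ge T$, and put $F(\mathbf v)=\|W_2(\bar{\mathbf V}^{\mathbf v}_{t-T},\gamma)\|$. By (6), $F(\mathbf v)\le F(\mathbf y)+|\mathbf v-\mathbf y|_N$. Relabelling $\mathbf y$ does not change $F(\mathbf y)$, so
$$F(\mathbf v)\le F(\mathbf y)+W_2(\bar{\mathbf v},\bar{\mathbf y})\le W_2(\bar{\mathbf v},\gamma)+F(\mathbf y)+W_2(\bar{\mathbf y},\gamma).$$
Average over $\mathbf y\sim\gamma^{\otimes N}$. By invariance and Lemma 3, each of the last two terms has mean at most $\varepsilon$. Hence $F(\mathbf v)\le W_2(\bar{\mathbf v},\gamma)+2\varepsilon$, and the Markov property gives
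$$\|W_2(\bar{\mathbf V}_t,\gamma)\|=\|F(\mathbf V_T)\|\le\|W_2(\bar{\mathbf V}_T,\gamma)\|+2\varepsilon.$$

Combine this with (11) at time $T$ and with (B2). For all $t\ge T$,
$$\begin{aligned}\|W_2(\bar{\mathbf V}_t,f_t)\|&\le\|W_2(\bar{\mathbf V}_T,f_T)\|+2\varepsilon+W_2(f_T,\gamma)+W_2(f_t,\gamma)\\&\le D_N+(4+3\lambda T)\varepsilon+Ce^{-c\lambda T}.\end{aligned} \tag{12}$$
Choose $T$ so that $c\lambda T=\frac14\log N$. Using (11) for $t\le T$ and (12) for $t\ge T$ proves the theorem for finite $b$.

## 4. Removing the cutoff

Now let $b$ be general. Let $\mathbf V^n$ be Kac's system for $b_n$, with the same initial law as $\mathbf V$, generator $\mathcal A_n$ and semigroup $P^n$.

By Lemma 1, the transition kernel of one collision does not increase Lipschitz constants for $|\cdot|_N$. So $\mathcal A_n$ is a bounded operator on the space of bounded Lipschitz functions, and $\operatorname{Lip}(P^n_r\Phi)\le\operatorname{Lip}(\Phi)$. Differentiating $r\mapsto\mathbb E\,P^n_{t-r}\Phi(\mathbf V_r)$ gives
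$$\mathbb E\Phi(\mathbf V_t)-\mathbb E\Phi(\mathbf V^n_t)=\int_0^t\mathbb E\big[(\mathcal A-\mathcal A_n)P^n_{t-r}\Phi(\mathbf V_r)\big]\,dr.$$
A collision at angle $\theta$ moves $\mathbf v$ by at most $\theta|\mathbf v|_N$, and $|\mathbf V_r|_N=|\mathbf V_0|_N$. The right side is therefore bounded in absolute value by
$$\frac{Nt}2\operatorname{Lip}(\Phi)\,\mathbb E|\mathbf V_0|_N\int_{(0,1/n]}\theta\,b(d\theta),$$
which tends to $0$ as $n\to\infty$. Thus $\mathbf V^n_t\to\mathbf V_t$ in law.

The function $\mathbf v\mapsto W_2^2(\bar{\mathbf v},f_t)$ is continuous and nonnegative. Together with (B3), this gives
$$\|W_2(\bar{\mathbf V}_t,f_t)\|\le\liminf_n\|W_2(\bar{\mathbf V}^n_t,f_t)\|=\liminf_n\|W_2(\bar{\mathbf V}^n_t,f^n_t)\|.$$
Section 3 bounds the last expression, with a constant independent of $n$ and with $\lambda_n=\int s\,db_n\le\lambda$. The theorem follows. ∎

## Appendix. The classical facts (B1)–(B3)

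Nothing here is new or involves the particle system. The arguments follow Povzner [P62], Gabetta, Toscani and Wennberg [GTW95], and Toscani and Villani [TV99]. Write $x=v-v_*$.

### Proof of (B1)

Let $m_p(t)=\int|v|^pf_t(dv)$. The function $\psi=\min(|\cdot|^q,R)$ satisfies $\psi(v')\le2^q(\psi(v)+\psi(v_*))$. Gronwall's lemma and $R\to\infty$ show that $m_q$ is locally bounded, so (2) holds for $\phi=|\cdot|^q$.

By (1), $|v'|^2=a+\zeta$, where
$$a=(1-s)|v|^2+s|v_*|^2,\qquad\zeta=2\sqrt{s(1-s)}\,|x|\,\omega\cdot v.$$
We have $\mathbb E_\omega\zeta=0$. Since $\omega\cdot v=\omega\cdot v_*$, we also have $|\zeta|\le4\sqrt s\,|v||v_*|$.

Put $k=q/2$ and $S=|v|^2+|v_*|^2$. Both $a$ and $a+\zeta$ lie in $[0,S]$. Apply Taylor's formula in $\zeta$, and then bound $a^k$ using $(y+z)^k\le y^k+z^k+k(k-1)yz(y+z)^{k-2}$ for $y,z\ge0$. This gives
$$\mathbb E_\omega|v'|^q\le(1-s)^k|v|^q+s^k|v_*|^q+Cs|v|^2|v_*|^2S^{k-2}.$$
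Since $(1-s)^k+s^k\le1-2s(1-s)\le1-s$, integration yields
$$m_q'\le\lambda(-m_q+Cm_2m_{q-2})\le\lambda\big(-m_q+Cm_2m_q^{1-2/q}\big).$$
Hence $m_q(t)\le\max\{K,(Cm_2)^{q/2}\}$. ∎

### The equation in Fourier variables

Let $\hat f(\xi)=\int e^{i\xi\cdot v}f(dv)$. With $\eta$ uniform on the unit circle orthogonal to $e(\xi)$, set
$$\xi^+=(1-s)\xi+\sqrt{s(1-s)}\,|\xi|\eta,\qquad\xi^-=\xi-\xi^+.$$
Then $|\xi^+|^2=(1-s)|\xi|^2$ and $|\xi^-|^2=s|\xi|^2$.

The variables $|x|\,\omega\cdot\xi$ and $|\xi|\,\eta\cdot x$ have the same law, namely that of $|x\times\xi|$ times the cosine of a uniform angle. So (2) gives Bobylev's identity
$$\partial_t\hat f_t(\xi)=\int\mathbb E_\eta\big[\hat f_t(\xi^+)\hat f_t(\xi^-)-\hat f_t(\xi)\big]\,b(d\theta).$$
If $b$ has finite mass $\Lambda$, the difference $w_t$ of the transforms of two solutions therefore satisfies
$$|\partial_tw_t(\xi)+\Lambda w_t(\xi)|\le\int\mathbb E_\eta\big[|w_t(\xi^+)|+|w_t(\xi^-)|\big]\,b(d\theta). \tag{13}$$

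### Proof of (B2)

Translate so that $f_0$ is centred. The Gaussian $\gamma$ is a stationary solution; let $w_t=\hat f_t-\hat\gamma$.

We have $\mathbb E_\omega[|x|^2\omega\otimes\omega]=\frac12(|x|^2I-x\otimes x)$. Hence the covariance $\Sigma_t$ of $f_t$ solves
$$\Sigma_t'=\big((\operatorname{tr}\Sigma_t)I-3\Sigma_t\big)\int s(1-s)\,db.$$
Its traceless part thus decays at rate at least $\lambda$. By Taylor's formula and (B1),
$$|w_t(\xi)|\le C_0e^{-\lambda t}|\xi|^2+C_0|\xi|^3,$$
where $C_0$ depends only on $q$ and $K$.

Fix $t_0$. For $t\ge t_0$, let $H(t)\in[0,C_0]$ be the least number such that
$$|w_t(\xi)|\le C_0e^{-\lambda t_0}|\xi|^2+H(t)|\xi|^3\quad\text{for all }\xi.$$
Insert this bound in (13), and use
$$|\xi^+|^2+|\xi^-|^2=|\xi|^2,\qquad|\xi^+|^3+|\xi^-|^3\le(1-s/4)|\xi|^3.$$
On integrating from $t_0$, the quadratic term is reproduced exactly, and we obtain
$$e^{\Lambda t}H(t)\le e^{\Lambda t_0}H(t_0)+(\Lambda-\lambda/4)\int_{t_0}^te^{\Lambda r}H(r)\,dr.$$
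Gronwall's lemma gives $H(t)\le C_0e^{-\lambda(t-t_0)/4}$. Taking $t_0=t/2$,
$$|w_t(\xi)|\le C_0e^{-\lambda t/8}(|\xi|^2+|\xi|^3).$$

For $0<\delta\le1$, let $\rho$ be the density of $(f_t-\gamma)*\mathcal N(0,\delta^2I)$. Fourier inversion gives $\sup|\rho|\le C\delta^{-6}e^{-\lambda t/8}$. Couple the two smoothed measures by leaving their common mass in place. Then
$$W_2^2(f_t,\gamma)\le C\delta^2+C\int|v|^2|\rho(v)|\,dv\le C\delta^2+C\delta^{-11}e^{-\lambda t/8}.$$
For the last inequality, split the integral at $|v|=1/\delta$ and use the fourth moments outside. Choose $\delta=e^{-\lambda t/104}$. ∎

### Proof of (B3)

Since $\mathbb E_\omega(v'-v)=-sx$ and $|v'-v|^2=s|x|^2$,
$$\mathbb E_\omega[e^{i\xi\cdot v'}-e^{i\xi\cdot v}]=-is\,(\xi\cdot x)\,e^{i\xi\cdot v}+O(s|\xi|^2|x|^2).$$
Integrate against $f_t\otimes f_t$. As $x$ has mean zero, we may replace $e^{i\xi\cdot v}$ by $e^{i\xi\cdot v}-1$ on the right, so the integral is $O(s|\xi|^2)$. Thus $\hat f_t$ solves the equation for $b_n$ up to an error at most $C(\lambda-\lambda_n)|\xi|^2$.

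Let $d(t)=\sup_{\xi\ne0}|\hat f_t(\xi)-\hat f^n_t(\xi)|/|\xi|^2$. This is bounded, because the two measures have the same conserved momentum and energy. Let $\Lambda_n$ be the mass of $b_n$. By (13) with the error added,
$$e^{\Lambda_nt}d(t)\le\int_0^te^{\Lambda_nr}\big(\Lambda_nd(r)+C(\lambda-\lambda_n)\big)\,dr.$$
Hence $d(t)\le C(\lambda-\lambda_n)t\to0$, and $f^n_t\to f_t$ weakly. The uniform moment bound (B1) upgrades this to convergence in $W_2$. ∎
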